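# Multiplicity-free primitive ideals: the seven remaining orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Premet and Topley proved that a multiplicity-free primitive ideal attached to an induced nilpotent orbit is induced from a rigid orbit, except possibly for seven orbits. We classify the multiplicity-free primitive ideals for all seven. Among all simple Lie algebras, exactly five such ideals have an induced orbit without being induced themselves. Two of the five are not maximal, which disproves a conjecture of McGovern.

## 1. Introduction

Let $G$ be a simple adjoint group over $\mathbb C$, let $\mathbb O=Ge\subset\mathfrak g$ be a nilpotent orbit, and put $\Gamma=G_e/G_e^\circ$. Let $\mathcal W_e$ be the finite W-algebra, and set
$$A_e=\mathcal W_e^{\rm ab},\qquad B_e=A_e/(a-\gamma a:\ a\in A_e,\ \gamma\in\Gamma),\qquad \mathcal E^\Gamma=\operatorname{Specm}B_e .$$
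A primitive ideal $I\subset U(\mathfrak g)$ with associated variety $\overline{\mathbb O}$ is *multiplicity-free* if $\mathbb O$ has multiplicity one in $U(\mathfrak g)/I$. Such ideals are completely prime, and they are parametrised by $\mathcal E^\Gamma$. We write $\eta\mapsto I_\eta$ for this bijection.

**Previous results.** Suppose $\mathbb O$ is induced and is not in Table 1. Premet and Topley proved that $B_e$ is a polynomial algebra. Their main theorem [PT, Theorem 5] says that every $I_\eta$ is then induced from a completely prime primitive ideal attached to a rigid orbit of a Levi subalgebra. They suggested that this might hold for the orbits in Table 1 as well, and that $B_e$ is always reduced and equidimensional.

Brown and Goodwin [BG] treated rows 1 and 2 by computer and found a non-induced ideal in each. Rigid orbits were treated by Premet [Pr] and Premet–Stewart [PS]. For classical $\mathfrak g$, the theory was extended to all one-dimensional $\mathcal W_e$-modules in [To, GTW]. To my knowledge, rows 3–7 have remained open.

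**Table 1.** The columns after $r$ are explained in §2.

| row | $\mathfrak g$ | $\mathbb O$ | $r$ | $\mathfrak l$ | degrees of $\mathfrak c_e^\Gamma$ | $\mathbb O_s$ | $\mu\to\mu'$ | $\mathbb O'$ | degrees of $\mathfrak c_{e'}$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | $F_4$ | $C_3(a_1)$ | 1 | $B_3$ | 4,4 | $F_4(a_3)$ | $211\to31$ | $\tilde A_2+A_1$ | 4 |
| 2 | $E_6$ | $A_3+A_1$ | 1 | $D_5$ | 2,4 | $D_4(a_1)$ | $21\to3$ | $2A_2+A_1$ | none |
| 3 | $E_7$ | $D_6(a_2)$ | 2 | $D_5$ | 4,4,4 | $E_7(a_5)$ | $21\to3$ | $A_5+A_1$ | 4 |
| 4 | $E_8$ | $E_7(a_2)$ | 3 | $D_5$ | 4,4,8,12 | $E_8(b_5)$ | $21\to3$ | $E_6+A_1$ | 4,12 |
| 5 | $E_8$ | $E_6(a_3)+A_1$ | 1 | $E_7$ | 4,4 | $E_8(a_7)$ | $311\to41$ | $D_5(a_1)+A_2$ | 4 |
| 6 | $E_8$ | $D_6(a_2)$ | 1 | $D_7$ | 4,4 | $E_8(a_7)$ | $221\to32$ | $A_5+A_1$ | 4 |
| 7 | $E_8$ | $E_7(a_5)$ | 1 | $E_6+A_1$ | 4,4 | $E_8(a_7)$ | $2111\to311$ | $E_6(a_3)+A_1$ | 4,4,4 |

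**Theorem A.** *Let $\mathbb O$ be in Table 1.*

1. *$B_e\cong\mathbb C[x_1,\dots,x_r]\times\mathbb C[y_1,\dots,y_{r-1}]$. Thus $\mathcal E^\Gamma=\mathcal E_0\sqcup\mathcal E_1$, with $\mathcal E_0\cong\mathbb C^r$ and $\mathcal E_1\cong\mathbb C^{r-1}$.*
2. *For $\eta\in\mathcal E_0$, the ideal $I_\eta$ is induced from a completely prime primitive ideal attached to a rigid orbit.*
3. *If $r=1$, the ideal given by the point $\mathcal E_1$ is not induced from any primitive ideal of any proper Levi subalgebra. We call these five ideals* sporadic.
4. *If $r>1$, the ideals given by $\mathcal E_1$ are exactly those induced from central twists of the sporadic ideal of the standard Levi subalgebra of type $E_6$. Not all of them are induced from primitive ideals attached to rigid orbits.*

Combined with [PT], this gives the main theorem of [PT] with no excluded orbits.

**Theorem B.** *Let $\mathfrak g$ be any simple Lie algebra and $\mathbb O$ any induced nilpotent orbit. Then $B_e$ is smooth, and in particular reduced. Every multiplicity-free primitive ideal attached to $\mathbb O$ is*

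- *induced from a completely prime primitive ideal attached to a rigid orbit, or*
- *induced from a central twist of the sporadic ideal of $E_6$, or*
- *one of the five sporadic ideals.*

*The conclusion of* [PT, Theorem 5] *holds for $\mathbb O$ if and only if $\mathbb O$ is not in Table 1.*

McGovern's conjecture, as stated in [Pr, Remark 5.3], says that every non-maximal completely prime primitive ideal is induced from a completely prime primitive ideal of a proper Levi subalgebra.

**Theorem C.** *The sporadic ideals in rows 1 and 7 are not maximal. Hence McGovern's conjecture fails in types $F_4$ and $E_8$.*

In rows 1 and 2, Theorem A recovers the non-induced ideals of [BG]. We use published tables, but no new computer calculation. We do not determine all of $A_e$ when $\Gamma\ne1$.

**Method.** Each of the seven orbit closures has the non-normal surface singularity called $m$ in [FJLS1], on which a copy of $\mathfrak{sl}_2$ acts. We show that its Casimir element gives an idempotent of $A_e$. The extra component is then constructed from rational Cherednik algebras and bounded by a Poisson argument. This $\mathfrak{sl}_2$ was used for rigid orbits in [LMM, Appendix C]. The use of Poisson abelianisations and of changes of slice follows [To].

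## 2. Preliminaries

### 2.1. W-algebras

Let $S_e$ be the Slodowy slice and $Q_e$ the centraliser of an $\mathfrak{sl}_2$-triple through $e$. We use the Kazhdan filtration. Thus $\operatorname{gr}\mathcal W_e=\mathbb C[S_e]$ is a polynomial algebra on $\mathfrak g_e$, with $\mathfrak g_e(i)$ in degree $i+2$. Its Poisson bracket has degree $-2$, and the linear part is the bracket of $\mathfrak g_e$. The group $Q_e$ acts on $\mathcal W_e$, and $\operatorname{Lie}Q_e=\mathfrak g_e(0)$ embeds in $\mathcal W_e$ in degree 2.

A subscript $\hbar$ denotes a Rees algebra, with $\deg\hbar=1$ and $\{a,b\}=\hbar^{-2}[a,b]$. A hat denotes completion at the graded maximal ideal. Let $\widehat{\mathbb A}$ be the completed Weyl algebra on $p,q$ with $[p,q]=\hbar^2$. We use the following results of Losev.

**(W1)** [L1, L2] There are maps $I\mapsto I_\dagger$ and $J\mapsto J^\dagger$ between ideals of $U(\mathfrak g)$ and of $\mathcal W_e$, compatible with the centre, such that
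$$I\subset J^\dagger\iff I_\dagger\subset J .$$
The ideal $I_\dagger$ is $Q_e$-stable. The first map extends to an exact monoidal functor on Harish-Chandra bimodules, which is restriction to $S_e$ on associated graded objects. The primitive ideals attached to $\mathbb O$ are the $(\operatorname{Ann}N)^\dagger$ with $N$ simple and finite-dimensional. For $\eta\in\mathcal E^\Gamma$ we have $I_\eta=(\ker\eta)^\dagger$ and $(I_\eta)_\dagger=\ker\eta$.

**(W2)** [L4, §2 and the proof of the lemma in §3.2] If $x\in\mathbb O\cap S_{e'}$ and $\dim\mathbb O=\dim Ge'+2$, then
$$\mathcal W_{e',\hbar}^{\wedge x}\cong\widehat{\mathbb A}\,\widehat\otimes_{\mathbb C[[\hbar]]}\widehat{\mathcal W}_{e,\hbar}.$$
The proof there uses neither type $A$ nor central reduction. Each side is the centraliser of a Weyl algebra in $U(\mathfrak g)_\hbar^{\wedge x}$, and the two embeddings of this Weyl algebra differ by an automorphism $\exp(\hbar^{-2}\operatorname{ad}z)$. The isomorphism is therefore the identity on the centre of $U(\mathfrak g)_\hbar$, and it matches the completions of the two ideals $I_\dagger$. Modulo $\hbar$ it matches the two restrictions of any $G$-stable ideal of $\mathbb C[\mathfrak g]$.

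**(W3)** [L3, §§6.3–6.5; see also PT, §5.3] Suppose $\mathbb O$ is induced from an orbit in a Levi subalgebra $\mathfrak l$. There is a dimension-preserving functor $\operatorname{Ind}$ between finite-dimensional modules for the two W-algebras, and $(\operatorname{Ann}\operatorname{Ind}N)^\dagger$ is induced from $(\operatorname{Ann}N)^\dagger$. The modules induced from the central twists of $N$ are the specialisations of a homomorphism
$$\mathcal W_e\to\operatorname{End}N\otimes\mathbb C[\mathfrak z(\mathfrak l)^*].$$
On one-dimensional modules, $\operatorname{Ind}$ is a finite morphism.

Let $P_e$ be the quotient of $\mathbb C[S_e]$ by the ideal generated by all Poisson brackets. Its minimal space of generators is $\mathfrak c_e=\mathfrak g_e/[\mathfrak g_e,\mathfrak g_e]$. Its largest quotient $(P_e)_\Gamma$ with trivial $\Gamma$-action is generated by $\mathfrak c_e^\Gamma$. There are surjections
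$$P_e\to\operatorname{gr}A_e,\qquad (P_e)_\Gamma\to\operatorname{gr}B_e .$$
As a set, $\operatorname{Spec}P_e$ is the intersection of $S_e$ with the union of the sheets through $e$. Its only nilpotent point is $e$, so $P_e$ is finite over $\mathbb C[\mathfrak g]^G$.

Write $\pi:\mathfrak g\to\mathfrak g/\!/G$ for the quotient map. Put $\tau_k(\xi)=\operatorname{tr}(\operatorname{ad}\xi)^k$, an invariant of Kazhdan degree $2k$.

### 2.2. The data in Table 1

The following facts come from [PT, last remark of §5.5] and the tables of [dG, dGE].

- We have $\dim B_e=r=\dim\mathfrak z(\mathfrak l)$, and the Kazhdan degrees are as listed, where $e'\in\mathbb O'$.
- $\mathbb O$ is induced from a rigid orbit of $\mathfrak l$. Inducing the twists of a one-dimensional module for that orbit gives a closed irreducible $r$-dimensional subset of $\mathcal E^\Gamma$.
- In rows 2–4, the rigid orbit is $(3,2^2,1^3)$ and $\Gamma=1$. In the other rows, all of $\mathfrak c_e$ has degree 4.
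- In rows 1–6, $\mathbb O$ lies in a single sheet. In row 7 it lies in two sheets, both of rank one.
- In rows 1, 2, 5 and 6, $\mathbb O'$ is rigid.

### 2.3. Special pieces

Let $V_k=\{(z_i)\in(\mathbb C^2)^k:\sum z_i=0\}$. For a partition $\nu$, put $V_\nu=\prod V_{\nu_i}$ and $\mathfrak S_\nu=\prod\mathfrak S_{\nu_i}$.

The orbit $\mathbb O_s$ is even, and its weighted diagram has $r$ labels equal to 2. Let $n=|\mu|$. By the Main Theorem of [FJLS2], the slice in $\overline{\mathbb O}_s$ at the minimal orbit of its special piece is $V_n/\mathfrak S_n$. The orbits $\mathbb O_\nu=Ge_\nu$ of the piece correspond to the strata with stabiliser $\mathfrak S_\nu$, where $\nu\vdash n$.

In this labelling, due to Lusztig, $\mathbb O=\mathbb O_\mu$ and $\mathbb O'=\mathbb O_{\mu'}$. For $n=4,5$ the minimal orbits $\mathbb O_{(n)}$ are $A_2+\tilde A_1$ and $A_4+A_3$, and both have $\mathfrak c=0$ [dG].

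**Lemma 1.** *The variety $X_\nu=\overline{\mathbb O}_s\cap S_{e_\nu}$ is isomorphic to $V_\nu/\mathfrak S_\nu$ as a graded Poisson variety, where linear functions on $V_\nu$ have degree one.*

*Proof.* The germ of $X_\nu$ at $e_\nu$ is smoothly equivalent to that of $V_\nu/\mathfrak S_\nu$ at $0$. Since the Kazhdan action is contracting, $X_\nu$ is normal and its smooth locus has fundamental group $\mathfrak S_\nu$. The normalisation $V$ of $X_\nu$ in the universal cover of this locus is smooth.

The grading lifts to $V$ with positive rational weights. So $V$ is a graded vector space, isomorphic as an $\mathfrak S_\nu$-module to $V_\nu$ plus a trivial module. The symplectic form extends to $V$ and has degree 2, so the weights $w$ and $2-w$ occur together.

Each weight space is a real representation, so it carries a nonzero invariant quadratic form, of degree $2w$. Nonconstant homogeneous functions on $X_\nu$ have degree at least 2. Hence all weights equal 1, there is no trivial summand, and the symplectic form is constant. Such an invariant form on $V_\nu$ is unique up to rescaling the factors. ∎

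The groups $\mathfrak S_\nu$ have distinct orders for fixed $n\le5$. Comparing local fundamental groups, a point of $X_{\nu'}$ therefore lies in $\mathbb O_\nu$ exactly when its stabiliser has type $\nu$.

For $\nu=(2,2)$ or $(2,2,1)$, the group $Q_{e_\nu}$ interchanges the two factors of $X_\nu$. Indeed, the factors are the two components of the slice of a minimal degeneration, and $Q_{e_\nu}$ is transitive on such components [FJLS1].

### 2.4. Cherednik algebras

Let $\mathcal H_k(c)$ be the spherical rational Cherednik algebra quantising $V_k/\mathfrak S_k$. It depends only on $\kappa=(c+\frac12)^2$, and it contains $\mathfrak{sl}_2$ in degree 2. Normalise the Casimir element of $\mathfrak{sl}_2$ as $C=H^2+2EF+2FE+1$. Then $\mathcal H_2(c)=U(\mathfrak{sl}_2)/(C-\kappa)$. Let $m\geq2$.

**(C1)** [L6, §3; ACET] The algebras $\bigotimes_{\nu_i>1}\mathcal H_{\nu_i}(c_i)$, with the parameters $\kappa_i$ in degree 4, form the universal filtered quantisation of $V_\nu/\mathfrak S_\nu$. That is, every filtered quantisation of a graded Poisson deformation arises from this family by filtered base change.

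**(C2)** [BEG] The algebra $\mathcal H_m(c)$ has a one-dimensional module if and only if $\kappa=(\frac1m+\frac12)^2$. This module is unique, because the algebra is generated by nontrivial simple $\mathfrak{sl}_2$-modules, namely lifts of the polarised power sums.

**(C3)** [L5, Theorem 1.2.1] The completion of $\mathcal H_{m+1}(c)_\hbar$ at a point with stabiliser $\mathfrak S_m$ is $\widehat{\mathbb A}\,\widehat\otimes\,\widehat{\mathcal H}_m(c)_\hbar$.

**(C4)** [L5, Theorem 5.8.1] The algebra $\mathcal H_{m+1}(1/m)$ has exactly one nonzero proper ideal. This ideal annihilates the spherical part of $L(\mathrm{triv})$, whose lowest weight is $\frac m2-\frac1m\binom{m+1}2=-\frac12$. So the ideal contains $4C-9$.

## 3. An idempotent

In this section $\mu$ may be any partition of $n$, and $\mu'$ is obtained from it by merging two **unequal** parts $m_1,m_2$. Put $e=e_\mu$ and $e'=e_{\mu'}$.

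Consider the points of $X_{\mu'}$ whose component in $V_{m_1+m_2}$ is
$$(\underbrace{m_2z,\dots,m_2z}_{m_1},\underbrace{-m_1z,\dots,-m_1z}_{m_2}),\qquad z\in\mathbb C^2\setminus0,$$
and whose other components vanish. They form a symplectic leaf $\mathcal L\subset\mathbb O_\mu\cap S_{e'}$. The polarised power sums of degree $j$ restrict to $m_1m_2^j+m_2(-m_1)^j$ times the monomials of degree $j$ in $z$. So the restriction of $\mathbb C[S_{e'}]$ to $\mathcal L$ contains all quadratic and cubic forms in $z$, and no nonzero linear form.

Let $\mathfrak s\cong\mathfrak{sl}_2$ be the ideal of $\mathfrak g_{e'}(0)$ that maps onto the quadratic invariants of $V_{m_1+m_2}$. Write $V(k)$ for its simple module of highest weight $k$. Choose a standard basis $E,H,F$ of $\mathfrak s$ and a point $x\in\mathcal L$ with $E(x)\ne0$. In $\mathcal W_{e',\hbar}$ put $C=H^2+2EF+2FE+\hbar^4$.

Let $K$ be the quotient of $\mathcal W_{e,\hbar}$ by the ideal generated by all $\{a,b\}$. It is commutative and graded, with $K/(\hbar)=P_e$ and $K/(\hbar-1)=A_e$. By (W2) we have a homomorphism
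$$\psi:\mathcal W_{e',\hbar}\longrightarrow\widehat{\mathbb A}\,\widehat\otimes_{\mathbb C[[\hbar]]}\widehat K .$$
The target consists of the series $\sum\alpha_{ij}p^iq^j$ with *coefficients* $\alpha_{ij}\in\widehat K$. The bracket of $\widehat{\mathbb A}$ extends $\widehat K$-bilinearly to the target, and $\psi$ preserves brackets.

Let $\mathcal T\subset\widehat K$ be the set of coefficients of all $\psi(T)$, where $T$ runs over the $V(1)$-isotypic component of $\mathcal W_{e',\hbar}$. These $T$ restrict to zero on $\mathcal L$, so $\mathcal T$ lies in the maximal ideal.

**Lemma 2.** *We have $\psi(C)\in\widehat K$. The element $Y=(4\psi(C)-\hbar^4)/8$ satisfies*
$$Y(Y-\hbar^4)=0,\qquad Y\mathcal T=0 .$$

*Proof.* Since $\{H,E\}(x)\ne0$, the elements $\psi(E)$ and $\psi(H)$ topologically generate the target over $\widehat K$. The derivation $\{\psi(C),\cdot\}$ kills both, so it is zero. Bracketing with $p$ and $q$ gives $\psi(C)\in\widehat K$.

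Let $T$ lie in a copy of $V(k)$ with $k$ odd. Write $\partial=\{C,\cdot\}$, and write $C_R$ for right multiplication by $C$. Then
$$\prod_{j=1,3,\dots,k}\big((\partial-j^2\hbar^2)^2-4j^2C_R\big)\,T=0. \tag{1}$$
To see this, set $\hbar=1$. If $C$ acts by $\nu^2$ on a generic Verma module $M$, it acts semisimply on $V(k)\otimes M$ with eigenvalues $(\nu\pm j)^2$. This proves (1) in the bimodule $V(k)\otimes U(\mathfrak s)$, hence in $\mathcal W_{e'}$, and hence in its Rees algebra.

Applying $\psi$ to (1) gives $\prod_j(j^2\hbar^4-4\psi(C))\,\psi(T)=0$. For $k=1$ this says $Y\psi(T)=0$. For $k=3$ we can choose $T$ with $T(x)\neq0$. Then $\psi(T)$ is a unit, so $Y(Y-\hbar^4)=0$. ∎

For $\alpha=\sum_d\alpha_d\in\widehat K$, let $\bar\alpha_d\in(A_e)_{\le d}$ be the image of the degree $d$ component. The map $\alpha\mapsto\sum\hbar^d\bar\alpha_d$ is a homomorphism to $A_e[[\hbar]]$. By Lemma 2, the image of $Y$ is $\hbar^4$ times an idempotent of $A_e((\hbar))$. The derivation $d/d\hbar$ kills idempotents, so this idempotent lies in $A_e$. It therefore equals $\varepsilon:=\bar Y_4$, and we obtain
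$$\varepsilon\in(A_e)_{\le4},\qquad\varepsilon^2=\varepsilon,\qquad\varepsilon\bar\alpha_d=0\quad(\alpha\in\mathcal T,\ d\geq0). \tag{2}$$

Let $y\in\widehat P_e$ be $Y$ modulo $\hbar$. Then $y^2=0$.

**Lemma 3.** *Let $\widehat R$ be a quotient of $\widehat P_e$ in which $y=0$. Let $\mathfrak a\subset\widehat R$ be the ideal generated by $\mathcal T$, and let $\psi_0:\mathbb C[S_{e'}]\to\widehat R[[p,q]]$ be induced by $\psi$. There is a homomorphism of $\mathbb C[\mathfrak g]^G$-algebras*
$$\theta:\mathbb C[S_{e'}]\to\widehat R$$
*which equals $\psi_0$ on $\mathfrak s$-invariants and kills the other isotypic components. It induces a homomorphism $P_{e'}\to\widehat R/\mathfrak a^2$.*

*Proof.* In $\widehat R[[p,q]]$, put $u=\sqrt{2E}$ and $v=-H/u$. Then $\{u,v\}=1$, so $u-u(x)$ and $v-v(x)$ are coordinates over $\widehat R$. As $y=0$, we have $H^2+4EF=0$. Hence
$$E=u^2/2,\qquad H=-uv,\qquad F=-v^2/2 .$$
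The image of a highest weight vector of weight $k$ is killed by $\partial_v$ and by $u\partial_u-k$, so it lies in $\widehat Ru^k$. Thus $\psi_0$ maps the $V(k)$-isotypic component to forms of degree $k$ in the polynomial ring $\widehat R[u,v]$. For $k=1$ the coefficients of these forms lie in $\mathfrak a$.

Define $\theta$ by evaluating at $u=v=0$. The value at the origin of a Poisson bracket is a $2\times2$ determinant of linear coefficients, so it lies in $\mathfrak a^2$. Compatibility with $\mathbb C[\mathfrak g]^G$ follows from (W2). ∎

## 4. Constructing the extra component

Return to Table 1. In each row, $\mu$ has parts $m$ and $1$ only, with $m\in\{2,3\}$, and $\mu'$ is obtained by merging an $m$ with a $1$.

Let $\mathsf P$ be the Jacobson–Morozov parabolic of $\mathbb O_s$, with Lie algebra $\mathfrak p$. Put $\mathfrak t=(\mathfrak p/[\mathfrak p,\mathfrak p])^*$, so that $\dim\mathfrak t=r$. Let $\mathcal D$ be the $\mathbb C[\mathfrak t]$-algebra whose fibres $\mathcal D_\lambda$ are the algebras of global twisted differential operators on $G/\mathsf P$. The kernels $J_\lambda$ of $U(\mathfrak g)\to\mathcal D_\lambda$ are the ideals induced from characters of $\mathfrak p$.

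The algebra $\operatorname{gr}\mathcal D=\mathbb C[G\times^{\mathsf P}[\mathfrak p,\mathfrak p]^\perp]$ is finite over $\mathbb C[\mathfrak g]$ and free over $\mathbb C[\mathfrak t]$. Its zero fibre is $\mathbb C[\mathbb O_s]$, and its general fibre is the coordinate ring of a semisimple orbit.

Apply (W1) at $e_\nu$. Since $X_\nu$ is normal, $\mathcal D_\dagger$ quantises a Poisson deformation of $X_\nu$ with smooth general fibre. The map $\mathcal W_{e_\nu}\to(\mathcal D_\lambda)_\dagger$ is surjective, because its associated graded map is. So (C1) gives
$$\mathcal W_{e_\nu}/(J_\lambda)_\dagger\cong\bigotimes_{\nu_i>1}\mathcal H_{\nu_i}(c_i), \tag{3}$$
where each $\kappa_i$ is a polynomial of degree at most two in $\lambda$.

The quadratic part of $\kappa_i$ is nonzero. Otherwise every fibre of the Poisson deformation would have the singular factor $V_{\nu_i}/\mathfrak S_{\nu_i}$. If $\nu=(2,2)$ or $(2,2,1)$, then $\kappa_1=\kappa_2$, because $Q_{e_\nu}$ preserves $(J_\lambda)_\dagger$ and interchanges the factors.

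**Proposition 4.** *Every character $\eta$ of $\mathcal W_e$ which kills some $(J_\lambda)_\dagger$ lies in $\mathcal E^\Gamma$ and satisfies $\eta(\varepsilon)=1$. The algebra $B_e/(1-\varepsilon)$ is nonzero and has dimension at least $r-1$.*

*Proof.* By (C2), the algebra (3) for $\nu=\mu$ has at most one character. Since $(J_\lambda)_\dagger$ is $Q_e$-stable, such a character is $\Gamma$-fixed.

A character exists for every $\lambda$ on the nonempty hypersurface $\kappa_1(\lambda)=(\frac1m+\frac12)^2$. The corresponding central characters form a set of dimension $r-1$. It remains to prove that $\eta(\varepsilon)=1$.

By (W2), $\eta$ gives a local homomorphism $\mathcal W_{e',\hbar}^{\wedge x}\to\widehat{\mathbb A}$. By the definition of $\varepsilon$, it sends
$$4C\longmapsto(1+8\eta(\varepsilon))\hbar^4 .$$
It factors through the completed Rees algebra of (3) for $\nu=\mu'$. The first tensor factor of that algebra is some $\mathcal H_{m+1}(c)$, and $\mathfrak s$ maps onto its $\mathfrak{sl}_2$.

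By (C3) we get a local homomorphism $\widehat{\mathbb A}\,\widehat\otimes\,\widehat{\mathcal H}_m(c)_\hbar\to\widehat{\mathbb A}$. Its restriction to the first factor is an isomorphism, since it preserves the Weyl relation. So it maps the second factor into the centre $\mathbb C[[\hbar]]$.

After inverting $\hbar$, we see that $\mathcal H_m(c)$ has a nonzero commutative quotient. By (C2) we may take $c=1/m$. The kernel of $\mathcal H_{m+1}(1/m)\to\widehat{\mathbb A}[\hbar^{-1}]$ is a proper ideal containing $4C-1-8\eta(\varepsilon)$. By (C4), the unique maximal ideal contains both this element and $4C-9$. Hence $\eta(\varepsilon)=1$. ∎

## 5. The structure of $B_e$

Write $A=A_e$, $B=B_e$ and $\mathfrak z=\mathfrak z(\mathfrak l)$. Let $R=(\operatorname{gr}B)_{\rm red}$, with graded maximal ideal $\mathfrak m$. The completion $\widehat R$ is reduced, so $y$ vanishes in it. Lemma 3 gives an ideal $\mathfrak a\subset\mathfrak m\widehat R$ and a homomorphism of $\mathbb C[\mathfrak g]^G$-algebras
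$$P_{e'}\longrightarrow\widehat R/\mathfrak a^2. \tag{4}$$

### Step 1. We have $\pi(\mathfrak z)\subset\pi(\operatorname{Spec}R)$.

The algebra $\operatorname{gr}B$ is finite over $\mathbb C[\mathfrak g]^G$. So its support is the asymptotic cone of the set of central characters of $B$. By §2.2, this set contains the image of a translate of $\mathfrak z^*$. This proves the claim. In particular, $\tau_2\ne0$ in $R$.

### Step 2. The idempotent $\varepsilon$ is neither $0$ nor $1$ in $B$.

It is nonzero by Proposition 4. If it were $1$, then (2) would give $\mathfrak a=0$. By (4) and Step 1 we would have $\pi(\mathfrak z)\subset\pi(\operatorname{Spec}P_{e'})$.

In rows 1–6 this is impossible because $\dim P_{e'}<r$. In row 7 it says $\pi(\mathbb C\varpi_7)\subset\pi(\mathbb C\varpi_8)$, in Bourbaki's numbering. This is false, because $\varpi_8$ is a root and $\varpi_7$ is not proportional to a root.

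### Step 3. The algebra $R$ is polynomial.

By Step 2, the symbol $\sigma\in\operatorname{gr}B$ of $\varepsilon$ is nonzero, has positive degree at most 4, and satisfies $\sigma^2=0$. We claim that $\sigma$ is a minimal generator of degree 4. Outside row 2 this is clear from the degrees in Table 1.

In row 2 we have $P_{e'}=\mathbb C$, so (4) gives $0\ne\tau_2\in\mathfrak m^2$. Hence the generator $t$ of degree 2 is not nilpotent. Therefore $\sigma$ is not a multiple of $t$ or $t^2$, which proves the claim.

It follows that $\operatorname{gr}B/(\sigma)$ has dimension $r$ and is generated by $r$ elements. So it is a polynomial algebra and equals $R$. Its degrees are those of $\mathfrak c_e^\Gamma$ with one 4 removed. In rows 1, 5, 6 and 7 we get $R=\mathbb C[\tau_2]$.

### Step 4. The ideal $\mathfrak a$ is not contained in $\mathfrak m^2\widehat R$.

Suppose it is. Then (4) gives a homomorphism of $\mathbb C[\mathfrak g]^G$-algebras
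$$P_{e'}\to R/\mathfrak m^4. \tag{5}$$
We derive a contradiction in each row.

**Row 2.** Here $\tau_2=0$ in $P_{e'}=\mathbb C$, whereas $\tau_2$ is a nonzero multiple of $t^2$ in $R=\mathbb C[t]$.

**Rows 1, 5 and 6.** It suffices to show that $\tau_2^2=0$ in $P_{e'}$. The partition $\mu'$ has two unequal parts, so §3 applies to $\mu'\to(n)$. It gives $y'\in\widehat P_{e'}$ with $y'^2=0$.

Since $P_{e_{(n)}}=\mathbb C$, Lemma 3 gives $\tau_2\in(y')+\mathfrak m'^2$, where $\mathfrak m'$ is the maximal ideal of $\widehat P_{e'}$. The algebra $P_{e'}$ has a single generator, of degree 4. So either $\tau_2=0$, or $\mathfrak m'=(y')$ by Nakayama's lemma. In both cases $\tau_2^2=0$.

**Rows 3 and 4.** Put $k=6$ in row 3 and $k=8$ in row 4. By (5), $\tau_2\neq0$ in $P_{e'}$, so $\tau_2$ is the generator of degree 4. The degrees of $\mathfrak c_{e'}$ then force $\tau_k\in\tau_2P_{e'}$.

The degree $2k$ part of $\mathfrak m^4$ is zero in row 3, and is spanned by $\tau_2^4$ in row 4. Hence $\tau_k\in\tau_2R$. By Step 1, $\tau_k$ vanishes at every point of $\mathfrak z$ where $\tau_2$ does. This is false:

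- In $E_7$, the nonzero weights of $\mathfrak z$ are $\pm2a$, $\pm2b$ and $\pm a\pm b$, with multiplicities $10$, $1$ and $16$. At $(a,b)=(1,\sqrt{-2})$ we get $\tau_2=80-16-64=0$ and $\tau_6=1280-1024+1472\ne0$.
- In $E_8$, they are $\pm t_i$, $\pm t_i\pm t_j$ and $\frac12(\pm t_1\pm t_2\pm t_3)$, with multiplicities $10$, $1$ and $16$. At $(1,\sqrt{-1},0)$ we get $\tau_2=0$ and $\tau_8=40+72+8\ne0$.

**Row 7.** Here $\mathfrak g_{e'}(0)=\mathfrak s$ and $\mathbb O\cap S_{e'}=\mathcal L$.

*First, $\theta$ is a graded $Q_{e'}$-invariant map to $\mathbb C[\tau_2]$.* Let $\Sigma$ be the sheet containing the line $\operatorname{Spec}R$. The group $\Gamma$ is transitive on the components of the curve $\Sigma\cap S_e$ [Ka], and it fixes $\operatorname{Spec}R$. So $\overline\Sigma\cap S_e=\operatorname{Spec}R$. The intersection is reduced by transversality.

By (W2), $\widehat R[[p,q]]$ is the completed local ring of $\overline\Sigma\cap S_{e'}$ at $x$. Hence exactly one irreducible component $M$ of this variety contains $\mathcal L$, and $\psi_0$ embeds $\mathbb C[M]$ in $\widehat R[[p,q]]$. By uniqueness, $M$ is stable under $Q_{e'}$ and under the Kazhdan action.

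Let $f$ be an $\mathfrak s$-invariant of degree $d$, so that $\psi_0(f)=\theta(f)\in\mathbb C[[\tau_2]]$. The Euler derivation of $\mathbb C[M]$ acts on $\mathbb C[[\tau_2]]$ as $4\tau_2\,d/d\tau_2$. So $\theta(f)$ is homogeneous of degree $d$, and $f=\theta(f)$ on $M$. Since $M$ is $Q_{e'}$-stable, the assertion follows.

*Second, we compare two points of $S_{e'}$.* The orbit $\mathbb O'$ is the orbit of row 5. Let $y'_4\in P_{e'}$ be the degree 4 component of the element $y$ for that row. There are no lower components, so $(y'_4)^2=0$. By Step 3 for row 5,
$$(P_{e'})_{\Gamma'}/(y'_4)=\mathbb C[\tau_2],$$
where $\Gamma'$ is the component group for $e'$. Let $\theta':\mathbb C[S_{e'}]\to\mathbb C[\tau_2]$ be the resulting quotient map.

Modulo $\tau_2^4$, the map $\theta$ factors through $(P_{e'})_{\Gamma'}$. It sends $y_4'$ to a scalar multiple of $\tau_2$ with square zero, hence to zero. So $\theta\equiv\theta'\pmod{\tau_2^4}$.

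Setting $\tau_2=1$ in $\theta$ and $\theta'$ gives points $\xi,\xi'\in S_{e'}$ on which all functions of degree less than 16 agree. Both points lie in the centraliser $\mathfrak k$ of $\mathfrak s$. So the invariants of $\mathfrak k$ of ordinary degrees 2 and 6 agree on them. By Step 1, their semisimple parts are $G$-conjugate to nonzero multiples of $\varpi_7$ and $\varpi_8$. These weights have squared lengths 6 and 2.

*Finally, we show this is impossible.* In $G_2\times F_4\subset E_8$, the element $e'$ is the sum of a long root vector of $G_2$ and an element of type $F_4(a_2)$. Then $\mathfrak s$ is the short root $\mathfrak{sl}_2$ of $G_2$ commuting with that root vector. It has no invariants on the 7-dimensional module. The decomposition $E_8=G_2\oplus F_4\oplus(\mathbf 7\otimes\mathbf{26})$ therefore gives $\mathfrak k=\mathfrak{sl}_2\oplus\mathfrak f_4$.

Conjugate the two semisimple parts into a Cartan subalgebra of $\mathfrak k$. They become $sw$ and $s'w'$, where $w,w'$ lie in the $E_8$ lattice and
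$$|w|^2=6,\qquad|w'|^2=2,\qquad s'^2=3s^2\neq0 .$$
If $\beta$ is the root of the $\mathfrak{sl}_2$ summand, then $\beta(w)^2=3\beta(w')^2$. Both values of $\beta$ are integers, so both vanish.

Hence $w$ and $w'$ lie in the coweight lattice of $F_4$. With the restricted form, this is the $D_4$ lattice. Up to the Weyl group, $w=(2,1,1,0)$ and $w'=(1,1,0,0)$. Consider the $W(F_4)$-invariant
$$\phi(v)=\sum_{i<j}\big((v_i+v_j)^6+(v_i-v_j)^6\big).$$
We have $\phi(sw)=1656\,s^6$, but $\phi(s'w')=72\,s'^6=1944\,s^6$. This contradiction completes Step 4.

### Proof of Theorem A(1) and (2)

By Step 4 and (2), there is $\bar\alpha\in A_{\le d}$ with $\varepsilon\bar\alpha=0$ whose class in $R_d$ is a minimal generator. Write
$$B=B/(\varepsilon)\times B/(1-\varepsilon).$$
The associated graded algebra of the second factor is a quotient of $R/(\bar\alpha)$. So this factor is generated by $r-1$ elements. By Proposition 4 it is a polynomial algebra in $r-1$ variables.

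The first factor therefore has dimension $r$. Its associated graded algebra is a quotient of $R$, so it is a polynomial algebra in $r$ variables. This proves (1), with $\mathcal E_i=\{\eta:\eta(\varepsilon)=i\}$.

The closed irreducible $r$-dimensional induced family of §2.2 must equal $\mathcal E_0$. Now (W3) gives (2). ∎

## 6. Induction and non-induction

Normalise parabolic induction so that it preserves infinitesimal characters. Regard central elements of $U(\mathfrak g)$ as functions on $\mathfrak h^*/W$, where $\mathfrak h$ is a Cartan subalgebra and $W$ is the Weyl group.

**Lemma 5.** *Let $\eta\in\mathcal E^\Gamma$, and let $z$ be a central element which vanishes in the local ring $A_\eta$. Suppose that $I_\eta$ is induced from a primitive ideal of a Levi subalgebra $\mathfrak l_1$ with infinitesimal character $\chi$. Then the function $t\mapsto z(\chi+t)$ on $\mathfrak z(\mathfrak l_1)^*$ vanishes to order at least three at $0$.*

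*Proof.* Let $\mathfrak n=\ker\eta\subset\mathcal W_e$. The hypothesis on $z$ gives $z\in[\mathfrak n,\mathfrak n]+\mathfrak n^3$.

Write the inducing ideal as $(\operatorname{Ann}N)^\dagger$ with $N$ simple and finite-dimensional. Its orbit must induce to $\mathbb O$. By (W1) and (W3), the ideal $\mathfrak n=(I_\eta)_\dagger$ kills $\operatorname{Ind}N$. So the family
$$\rho:\mathcal W_e\to\operatorname{End}N\otimes\mathbb C[\mathfrak z(\mathfrak l_1)^*]$$
maps $\mathfrak n$ to matrices vanishing at $t=0$. Commutators have trace zero, so $\operatorname{tr}\rho(z)=\dim N\cdot z(\chi+t)$ vanishes to order at least three. ∎

### Proof of Theorem A(3)

Let $r=1$ and $\mathcal E_1=\{\eta\}$, and let $\Omega$ be the Casimir element of $\mathfrak g$. We claim that $\Omega$ is a scalar in $A_\eta$. In row 2 this is clear, because $A=B$.

In the other rows, $\dim(A_{\le4})^\Gamma\le1+\dim\mathfrak c_e^\Gamma=3$, and $\bar\alpha\in A_{\le 4}$. The elements $1,\varepsilon,\bar\alpha$ are linearly independent in $B$. So their $\Gamma$-averages form a basis of $(A_{\le4})^\Gamma$, and this space contains $\Omega$.

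Since $\eta$ is $\Gamma$-fixed, we have $\gamma\varepsilon=1$ and $\gamma\bar\alpha=0$ in $A_\eta$ for every $\gamma\in\Gamma$. This proves the claim.

Now apply Lemma 5 to $z=\Omega-\eta(\Omega)$. The quadratic part of $z(\chi+t)$ is $(t,t)$, which is nonzero on $\mathfrak z(\mathfrak l_1)^*$ whenever $\mathfrak l_1\ne\mathfrak g$. So $I_\eta$ is not induced. ∎

### Proof of Theorem A(4)

In rows 3 and 4, $\mathbb O$ is induced from the orbit $A_3+A_1$ of $E_6$, by transitivity of induction. The diagrams of $\mathbb O_s$ in rows 2, 3 and 4 have their labels 2 at $\{\alpha_4\}$, $\{\alpha_4,\alpha_7\}$ and $\{\alpha_4,\alpha_7,\alpha_8\}$.

By §4, the sporadic ideal of $E_6$ contains an ideal $J_\lambda$ for $E_6$. By transitivity, every ideal induced from one of its twists contains an ideal $J_{\lambda'}$ for $\mathfrak g$. Proposition 4 shows that the induced characters lie in $\mathcal E_1$. By (W3) they form a closed subset of dimension $r-1$, so they fill $\mathcal E_1$.

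Now suppose that every $I_\eta$ with $\eta\in\mathcal E_1$ is induced from a primitive ideal attached to a rigid orbit. Since $\mathbb O$ lies in one sheet, we may take the Levi subalgebra to be $\mathfrak l$.

The infinitesimal character of each inducing ideal is rational on $[\mathfrak l,\mathfrak l]$. Otherwise its integral root system would lie in a proper Levi subalgebra of $\mathfrak l$, and its associated variety would be induced. So these infinitesimal characters lie in countably many translates of $\mathfrak z^*$.

Let $\Lambda\subset\mathfrak h^*/W$ be the image of $\mathcal E_1$. It is closed and irreducible of dimension $r-1$. One of the translates must contain an irreducible hypersurface $T$ which maps onto $\Lambda$, and in which the inducing infinitesimal characters are dense.

Here $A=B$ is reduced. By Lemma 5, every function vanishing on $\Lambda$ pulls back to a function on the translate which vanishes to order three along $T$.

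Choose a general point $\chi\in T$, where $T\to\Lambda$ is an étale map of smooth varieties. Take local coordinates $w_1,\dots,w_{r-1}$ on $\Lambda$ and extend them to $\mathfrak h^*/W$. Together with a local equation $s$ of $T$, they give coordinates on the translate. Every function pulled back locally from $\mathfrak h^*/W$ then has the form $g(w)+O(s^3)$, so it cannot have a nondegenerate critical point at $\chi$.

However, $v\mapsto(v-\chi,v-\chi)$ is invariant under the stabiliser of $\chi$, so near $\chi$ it is such a pull-back. It does have a nondegenerate critical point at $\chi$ on the translate. This contradiction completes the proof. ∎

Theorem B follows from Theorem A and [PT, Theorems 2, 4 and 5].

### Proof of Theorem C

Let $I$ be the sporadic ideal in row 1 or row 7, and put $\nu=(2,2)$ or $(2,2,1)$ respectively. By §4, $I$ contains some $J_\lambda$.

The orbit $\mathbb O_\nu$ has codimension two in $\overline{\mathbb O}$. By (W1) and (3), the algebra $\mathcal W_{e_\nu}/I_\dagger$ is a quotient of $\mathcal H_2(c)\otimes\mathcal H_2(c)$ of Gelfand–Kirillov dimension two. It is therefore a nonzero proper quotient.

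A tensor product of central simple algebras is simple, so $\mathcal H_2(c)$ is not simple. Hence it is a central reduction of $U(\mathfrak{sl}_2)$ at a regular integral character. The unique maximal ideal of $\mathcal H_2(c)\otimes\mathcal H_2(c)$ therefore has finite codimension.

Thus $I_\dagger$ is contained in a maximal ideal $J\subset\mathcal W_{e_\nu}$ of finite codimension. By (W1), $I\subset J^\dagger$, and $J^\dagger$ is a primitive ideal with the smaller associated variety $\overline{\mathbb O}_\nu$. So $I$ is not maximal. It is completely prime, and it is not induced by Theorem A(3). ∎
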